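\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\opn}{\operatorname}
\newcommand{\MI}{\opn{MI}}
\newcommand{\RP}{\opn{RP}}
\newcommand{\tes}{\opn{tes}}
\newcommand{\cb}{\opn{cb}}
\newcommand{\sgn}{\opn{sgn}}
\newcommand{\Ad}{\opn{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\on}{\, | \,}

\title[Multiplicative Integration on Rough Simplices]
{Nonabelian Multiplicative Integration on Rough Simplices of Any Dimension}
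\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a {\em nonabelian Stokes Theorem in every dimension $n$}, for an
arbitrary connection with values in a simplicial Lie group. No flatness
condition is imposed. Both sides of the formula are limits of Riemann products.
These converge on every simplex whose modulus of continuity $w$ satisfies
$\sum_k 2^{nk} w(2^{-k})^{n+1} < \infty$, in particular on H\"older simplices of
exponent greater than $n/(n+1)$. This condition on $w$ cannot be weakened.

The $3$-dimensional Stokes Theorem of Yekutieli for Lie crossed modules is a
special case, and it extends to H\"older tetrahedra of exponent greater than
$2/3$. The main tool is a {\em nonabelian sewing theorem} in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
This paper extends the nonabelian Stokes Theorem of Yekutieli \cite{Ye} in three
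directions at once. We start by recalling that theorem.

Let $(G_0, H, \Psi, \Phi)$ be a Lie crossed module, with Lie algebras $\g_0$ and
$\h$, and let $\phi := \opn{Lie}(\Phi)$. On a manifold $X$ take forms
$\alpha \in \Omega^1(X) \otimes \g_0$ and $\beta \in \Omega^2(X) \otimes \h$
whose {\em fake curvature} vanishes:
\begin{equation} \label{eqn:fake}
\dd \alpha + \tfrac12 [\alpha, \alpha] - \phi(\beta) = 0 .
\end{equation}
Yekutieli uses Riemann products to define an $H$-valued integral of
$(\alpha, \beta)$ on a smooth triangle that is joined by a path to a base point
(a {\em kite}). His main result \cite[Theorem 0.5.4]{Ye} concerns the
$3$-curvature $\gamma := \dd \beta + [\alpha, \beta]$. This form takes values in
$\opn{Ker}(\phi)$; and for a smooth tetrahedron joined to the base point (a
{\em balloon}), the ordered product of the integrals on the four faces is the
exponential of a twisted integral of $\gamma$.

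We allow any dimension, we drop equation (\ref{eqn:fake}), and we replace
smoothness of the simplex by the weakest possible condition on its modulus of
continuity.

\subsection{}
Let $G$ be a simplicial Lie group, with simplicial Lie algebra $\g$. Its Moore
complex $N = \bigoplus_{j \geq 0} N_j$ is a DG Lie algebra, with $N_j$ in degree
$-j$. Let $X$ be a smooth manifold without boundary. A {\em connection} is any
element
\[ \omega = \sum\nolimits_{p \geq 1} \omega_p , \qquad
\omega_p \in \Omega^p(X) \otimes N_{p-1} , \]
of degree $1$ in the DG Lie algebra $\Omega(X) \otimes N$. Its {\em curvature}
$F := D \omega + \frac12 [\omega, \omega]$ has degree $2$, with components
$F_p \in \Omega^p(X) \otimes N_{p-2}$. We write
$\epsilon_j := (-1)^{j(j-1)/2}$.

A {\em modulus} is a nonzero, continuous, concave, nondecreasing function $w$ on
$[0,1]$ with $w(0) = 0$. Fix a Riemannian metric on $X$. A map
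$\sigma : \Delta^n \to X$ is {\em $w$-continuous} if
$\opn{dist}(\sigma(y), \sigma(y')) \leq A \cdot w(|y - y'|)$ for some $A$. A
sequence of such maps {\em converges boundedly} if it converges uniformly and
one constant $A$ serves for all of them. Every $w$-continuous map is a bounded
limit of smooth ones. The relevant condition on $w$ is
\[ \tag{$\mathrm{D}_n$}
\sum\nolimits_{k \geq 0} 2^{nk} \cdot w(2^{-k})^{n+1} < \infty . \]
It implies $(\mathrm{D}_{n-1})$. For $w(s) = s^{\kappa}$ it says that
$\kappa > n/(n+1)$.

\begin{thm}[Existence of MI on Rough Simplices] \label{thm:A}
Let $n \geq 1$, and let $w$ be a modulus satisfying $(\mathrm{D}_n)$. Let
$\omega$ and $\eta$ be elements of $\Omega(X) \otimes N$ of degrees $1$ and $2$.
For every $w$-continuous $\sigma : \Delta^n \to X$ the Riemann products of
Definition \textup{\ref{dfn:RP}} converge to elements
\[ \MI(\omega \on \sigma) \in G_{n-1} \quad \text{and, if } n \geq 2, \quad
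\MI(\omega, \eta \on \sigma) \in G_{n-2} . \]
They have the following properties.
\begin{enumerate}
\item[(a)] They are continuous under bounded convergence of $\sigma$, and
functorial in $G$ and $X$.
\item[(b)] $d_j \MI(\omega \on \sigma) = \MI(\omega \on d_{j+1} \sigma)$ for
$1 \leq j \leq n-1$.
\item[(c)] On a smooth path, $\MI(\omega \on \sigma)$ is the holonomy of
$\omega_1$.
\item[(d)] If $G$ is a simplicial vector space, then modulo degenerate elements
they are $\epsilon_{n-1} \int_{\sigma} \omega_n$ and
$\epsilon_{n-2} \int_{\sigma} \eta_n$.
\end{enumerate}
\end{thm}

The element $\MI(\omega, \eta \on \sigma)$ is the integral of $\eta$
{\em twisted by $\omega$}. Its Riemann products are ordered products of
conjugates of exponentials of small integrals of $\eta$.

\subsection{}
For $n \geq 2$ the integral on the boundary of $\sigma$ is defined to be
\begin{equation} \label{eqn:bdry}
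\MI(\omega \on \partial \sigma) :=
d_0 \MI(\omega \on \sigma) \cdot \MI(\omega \on d_0 \sigma) \cdot
\MI(\omega \on d_1 \sigma)^{-1} \in G_{n-2} .
\end{equation}
By property (b), the faces $d_2 \sigma, \ldots, d_n \sigma$ enter through the
first factor. So does the integral of $\omega_n$ over the interior. Our main
result is this.

\begin{thm}[Stokes Theorem in Dimension $n$] \label{thm:B}
Let $G$ be a simplicial Lie group, and let $\omega$ be any connection on $X$,
with curvature $F$. Let $n \geq 2$, and let $w$ be a modulus satisfying
$(\mathrm{D}_n)$. Then for every $w$-continuous $\sigma : \Delta^n \to X$ one has
\[ \MI(\omega \on \partial \sigma) = \MI(\omega, F \on \sigma) \]
in $G_{n-2}$.
\end{thm}

For an ordinary Lie group and a smooth triangle this is Schlesinger's Theorem.

\subsection{}
When the lower components of $F$ vanish, the right side can be an abelian
integral, and then less regularity is needed. Let $m \geq 2$. We call $G$ a
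{\em Lie $m$-group} if for $q \geq m$ an element of $G_q$ is determined by its
faces $d_1, \ldots, d_q$. In this case
\[ Z := \bigcap\nolimits_{i \geq 0} \opn{Ker}(d_i) \subset G_{m-1} \]
is the abelian group $\pi_{m-1}(G)$. Its Lie algebra $\z$ is a representation of
$G_0$. On an $(m+1)$-simplex, property (b) determines $\MI(\omega \on \sigma)$.
So (\ref{eqn:bdry}) is a fixed expression in the integrals on the $m+2$ faces,
and it makes sense under $(\mathrm{D}_m)$.

\begin{thm}[Stokes Theorem for Lie $m$-Groups] \label{thm:C}
Let $G$ be a Lie $m$-group, and let $\omega$ be a connection with $F_p = 0$ for
$p \leq m$. Put $\gamma := F_{m+1}$. Then:
\begin{enumerate}
\item The form $\gamma$ takes values in $\z$. The connection that $\omega_1$
induces on $X \times \z$ is flat, and $\gamma$ is closed with respect to it.
\item Let $w$ satisfy $(\mathrm{D}_m)$. For every $w$-continuous
$\sigma : \Delta^{m+1} \to X$ one has
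\[ \MI(\omega \on \partial \sigma) =
\exp \Bigl( \epsilon_{m-1} \int_{\sigma} U \gamma \Bigr) \]
in $Z$. Here $\sigma$ is lifted to the universal cover of $X$, and $U$ is
parallel transport in $\z$ to the initial vertex of $\sigma$.
\end{enumerate}
\end{thm}

The case $m = 2$ gives the next result.

\begin{cor} \label{cor:D}
Take a Lie crossed module, a pair $(\alpha, \beta)$ satisfying
\textup{(\ref{eqn:fake})}, and a modulus $w$ satisfying $(\mathrm{D}_2)$, for
instance $w(s) = s^{\kappa}$ with $\kappa > 2/3$. The integral of \cite{Ye}
extends by continuity to $w$-continuous kites, and
\textup{\cite[Theorem 0.5.4]{Ye}} holds for all $w$-continuous balloons.
\end{cor}

\subsection{}
The conditions on $w$ are already necessary for abelian groups. Thus
noncommutativity costs no regularity.

\begin{thm}[Optimality] \label{thm:E}
Suppose the modulus $w$ does not satisfy $(\mathrm{D}_n)$. Then there are a
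simplicial vector space $G$, a connection $\omega$ on $\R^{n+1}$, and smooth
$n$-simplices $\sigma_j$ converging boundedly to a constant map, such that
$\MI(\omega \on \sigma_j)$ is unbounded. For $n \geq 2$ both sides of the
formula in Theorem \textup{\ref{thm:B}} are unbounded as well. The same is true
for the formula in Theorem \textup{\ref{thm:C}}, if $w$ does not satisfy
$(\mathrm{D}_m)$.
\end{thm}

\subsection{}
The proofs rest on three ideas. First, a tessellation of the square is defined
in \cite{Ye} by an equation in a free group. We define a tessellation of
$\Delta^n$ by equations in the loop groupoid of its binary subdivision. They
have a solution because the subdivision is contractible (Section \ref{sec:tes}).

Second, on a simplex of size $\delta$ the component of the integral in $N_{p-1}$
has size $\delta^p$. We rescale the components accordingly. The Lie bracket stays
bounded in the rescaled norm, because it respects the filtration by skeleta
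(Section \ref{sec:coch}). Hence all nonabelian terms in a Riemann product are
smaller than the abelian ones by a factor $\delta$. This yields the Sewing
Theorem \ref{thm:sew}.

Third, the coboundary of the integral is compatible with subdivision, so it is
determined by its leading term on small simplices. In Section \ref{sec:stokes}
we show that this term is the curvature.

The comparison with \cite{Ye} is made in Section \ref{sec:trunc}. As a
by-product it proves the rationality conjecture \cite[Conjecture 9.4.1]{Ye}.

For a general connection the integrals depend on a tessellation, which is chosen
once, independently of $G$ and $X$. No invariance under reparametrization is
asserted. We do not extend Corollary \ref{cor:D} to the quasi crossed modules of
\cite[Section 5]{Ye}.

\subsection{}
Here is the related work. For smooth maps, surface holonomy was constructed by
differential equations in \cite{SW}. Faria Martins and Picken \cite{FP} treat
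dimension $3$, for $2$-crossed modules and vanishing fake curvatures. Kapranov
\cite{Ka} treats all dimensions for crossed complexes, and suggests that Riemann
products should work in that setting. Getzler \cite{Ge} constructs holonomy in
all dimensions for polynomial Maurer--Cartan forms with values in a pronilpotent
$L_{\infty}$-algebra. For graded vector bundles, iterated integrals give higher
holonomy of flat connections \cite{BS, AS}, and Holtrop and Pedregal \cite{HP}
have recently proved a Stokes theorem there without flatness. A $3$-dimensional
formula without (\ref{eqn:fake}), for path space holonomy in a single group,
goes back to \cite{AFS}. That the DG Lie algebra $N$ arises by differentiating
the classifying space of $G$ was shown by Jur\v{c}o \cite{Ju}; Lemma
\ref{lem:alt} is a calculation of this kind.

For H\"older maps, the abelian integral and the exponent $n/(n+1)$ are due to
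Young for $n = 1$, and to Z\"ust \cite{Zu} in general. Lemma \ref{lem:ab} and
Section \ref{sec:opt} adapt this integral and Z\"ust's examples to a general
modulus. Noncommutative sewing in dimension $1$ is in \cite{FPM}. In dimension
$2$ it is due to Lee \cite{Le} and to Chevyrev, Diehl, Ebrahimi-Fard and Tapia
\cite{CDET}; see also \cite{LO}. These are the closest precursors of our work.
They concern crossed modules, and yield the holonomy of translation invariant
pairs satisfying (\ref{eqn:fake}) on surfaces of H\"older exponent greater than
$2/3$.

\section{Simplicial Lie Groups and Cochains} \label{sec:coch}

Lie groups are real and finite dimensional. Until Section \ref{sec:trunc} we fix
$G$ and $n$, and only use simplices of dimension at most $n$. The letter $c$
denotes constants, which may change from line to line.

\subsection{The Moore Complex}
Let $N_j := \bigcap_{i \geq 1} \opn{Ker}(d_i) \subset \g_j$, with differential
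$\partial := d_0$. For $S \subset \{1, \ldots, q\}$ let
$s_S : \g_{|S|} \to \g_q$ be the degeneracy induced by the surjection
$i \mapsto |S \cap [1, i]|$. By the Dold--Kan Theorem
\cite[Section III.2]{GJ}, every $v \in \g_q$ has a unique expansion
\[ v = \sum\nolimits_S s_S (v_S) , \qquad v_S \in N_{|S|} . \]
The {\em top component} $\bar{v} := v_{\{1, \ldots, q\}}$ vanishes on degenerate
elements, and $\sum_i (-1)^i \, \ol{d_i v} = \partial \bar{v}$.

The complex $N$ is a DG Lie algebra \cite[Section I.4]{Qu} under the bracket
\[ [v, v']_N := \sum \sgn(S, T) \cdot \ol{[s_S v, s_T v']} , \qquad
v \in N_i, \ v' \in N_j . \]
The sum is over partitions $S \sqcup T = \{1, \ldots, i+j\}$ with $|S| = i$, and
$\sgn(S,T)$ is the sign of the shuffle. In $\Omega(X) \otimes N$ we use the
Koszul signs
\[ \begin{aligned}
D(\mu \otimes v) & = \dd \mu \otimes v + (-1)^{\deg \mu} \mu \otimes \partial v ,
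\\
[\mu \otimes v, \mu' \otimes v'] & =
(-1)^{i \deg \mu'} (\mu \wedge \mu') \otimes [v, v']_N .
\end{aligned} \]
Thus
\begin{equation} \label{eqn:F}
F_p = \dd \omega_{p-1} + (-1)^p \, \partial \omega_p +
\tfrac12 [\omega, \omega]_p .
\end{equation}

For $I \subset \{1, \ldots, q\}$ let $v|_I$ be the face of $v \in \g_q$ with
vertices $\{0\} \cup I$.

\begin{lem} \label{lem:DK}
Let $I = \{ i_1 < \cdots < i_l \}$ and $i_0 := 0$. Then $\ol{v|_I}$ is the sum of
the $v_S$ over all $S = \{ j_1 < \cdots < j_l \}$ with $i_{h-1} < j_h \leq i_h$
for every $h$. Hence the elements $\ol{v|_I}$ can be prescribed arbitrarily,
and $v_S$ is a universal linear combination of those with $|I| = |S|$.
\end{lem}

\begin{proof}
The term $s_S(v_S)$ contributes the pullback of $v_S$ along the composed map
$[l] \to [q] \to [|S|]$, which preserves $0$. If this map is not surjective the
pullback is $0$. If it is not injective the pullback is degenerate. It is
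bijective exactly for the listed sets $S$. The resulting linear system is
triangular, with $1$ on the diagonal.
\end{proof}

\subsection{Cochains}
Let $K$ be an ordered simplicial complex. We view it as a simplicial set, so a
$p$-simplex is a sequence $\tau = (\tau_0 \leq \cdots \leq \tau_p)$ of vertices,
possibly with repetitions.

\begin{dfn}
Let $r \in \{1, 2\}$. An {\em $r$-cochain} $t$ on $K$ assigns an element
$t(\tau) \in G_{p-r}$ to every $p$-simplex with $p \geq r$, such that
\[ \begin{aligned}
d_j t(\tau) & = t(d_{j+r} \tau) && \text{for } j \geq 1, \\
s_j t(\tau) & = t(s_{j+r} \tau) && \text{for } j \geq 0, \\
t(s_i \tau) & = 1 && \text{for } i < r .
\end{aligned} \]
A {\em linear cochain} is a cochain with values in the additive group $\g$.
A {\em pair} consists of a $1$-cochain and a $2$-cochain.
\end{dfn}

By the simplicial identities, a function on nondegenerate simplices that
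satisfies the first condition extends uniquely to a cochain. By Lemma
\ref{lem:DK}, a linear $r$-cochain $x$ is the same as an arbitrary collection of
top components $\bar{x}(\tau) \in N_{p-r}$, indexed by nondegenerate simplices.

The {\em coboundary} of a $1$-cochain $t$ is
\[ \cb(t)(\tau) := d_0 t(\tau) \cdot t(d_0 \tau) \cdot t(d_1 \tau)^{-1} . \]
It is a $2$-cochain. Indeed, each of the three factors satisfies the first two
conditions for $r = 2$. On $s_0 \tau$ the factors are
$1, t(\tau), t(\tau)^{-1}$, and on $s_1 \tau$ they are
$t(\tau), 1, t(\tau)^{-1}$.

\subsection{Estimates for the Exponential Map}
Choose a norm on each $N_j$. For $0 < \delta \leq 1$ and $v \in \g_q$ put
\[ |v|_{\delta} := \sum\nolimits_S \delta^{-|S|} \cdot |v_S| , \qquad
\text{so that} \quad |\bar{v}| \leq \delta^q \cdot |v|_{\delta} . \]

\begin{lem} \label{lem:CBH}
Fix $l$. There is a constant $c$, independent of $\delta$, with these
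properties.
\begin{enumerate}
\item $|[v, v']|_{\delta} \leq c \, |v|_{\delta} \, |v'|_{\delta}$, and all faces
and degeneracies have operator norm at most $c$.
\item Put $W(v) := \log \bigl( \prod_{i=1}^l \exp (v_i) \bigr) - \sum_i v_i$. If
$|v_i|_{\delta}, |v'_i|_{\delta} \leq \rho \leq 1/c$ for all $i$, then
\[ \begin{aligned}
|W(v) - W(v')|_{\delta} & \leq c \rho \cdot \max\nolimits_i |v_i - v'_i|_{\delta},
\\
\bigl| W(v) - \tfrac12 \sum\nolimits_{i<j} [v_i, v_j] \bigr|_{\delta}
& \leq c \rho^3 .
\end{aligned} \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both $s_S$ and $s_T$ factor through $s_{S \cup T}$, which is a Lie algebra
homomorphism. So the components of $[s_S v_S, s_T v'_T]$ are indexed by subsets
of $S \cup T$, and they have weight at most $\delta^{-|S|-|T|}$. A face or
degeneracy of $s_S v_S$ is $0$, or an iterated degeneracy of $v_S$ or of
$\partial v_S$; so the weight does not increase.

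(2) In a normed Lie algebra the Hausdorff series is dominated by a convergent
numerical power series that depends only on the bound for the bracket
\cite[Section II.7]{Bo}. Since $|v|_1 \leq |v|_{\delta}$, for small $\rho$ this
series computes products in $G_q$. The estimates follow from (1).
\end{proof}

\section{Binary Tessellations} \label{sec:tes}

\subsection{Binary Subdivisions}
We take $\Delta^n := \{ 1 \geq y_1 \geq \cdots \geq y_n \geq 0 \} \subset \R^n$,
with the maximum norm. Its vertex $\mathsf{v}_i$ has $i$ coordinates equal to
$1$. Let $T_k = T_k(\Delta^n)$ be the Freudenthal triangulation of mesh $2^{-k}$.
Its simplices are the chains in $\Delta^n \cap 2^{-k} \mathbb{Z}^n$, for the
coordinatewise order, that have diameter at most $2^{-k}$.

We identify a nondegenerate $p$-simplex $\tau$ of $T_k$ with the affine map
$\Delta^p \to \Delta^n$ that sends $\mathsf{v}_i$ to $\tau_i$. It maps
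$T_l(\Delta^p)$ isomorphically onto the part of $T_{k+l}$ inside $\tau$. So
$\tau$ is divided into $2^{lp}$ simplices $\tau'$ of dimension $p$. In a sum
$\sum \pm$ over these simplices, the sign compares the orientations of $\tau'$
and $\tau$.

\subsection{Tessellations}
The {\em loop groupoid} $\Gamma(K)$ of a simplicial set $K$ is the following
simplicial groupoid. Its objects are the vertices of $K$. The groupoid
$\Gamma_{p-1}(K)$ is generated by arrows $[\tau] : \tau_0 \to \tau_1$, one for
each $p$-simplex $\tau$, subject only to $[s_0 \tau] = 1$. We compose from left
to right. The operators are
\[ d_0 [\tau] = [d_1 \tau] \cdot [d_0 \tau]^{-1}, \qquad
d_j [\tau] = [d_{j+1} \tau] \ \ (j \geq 1), \qquad
s_j [\tau] = [s_{j+1} \tau] . \]
By the theorem of Kan and Dwyer--Kan (\cite{DK}, \cite[Section V.7]{GJ}), the
simplicial group of loops at a vertex has $q$-th homotopy group $\pi_{q+1}(K)$.
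Hence for contractible $K$, the arrows between any two vertices form a
contractible Kan complex.

Let $\iota^i : \Delta^{p-1} \to \Delta^p$ be the inclusion of the $i$-th face.

\begin{dfn}
A {\em binary tessellation} is a sequence of arrows
\[ \tes_p \in \Gamma_{p-1} \bigl( T_1(\Delta^p) \bigr) , \qquad p \geq 1 , \]
from $\mathsf{v}_0$ to $\mathsf{v}_1$, such that $\tes_1$ is the product of the
two halves of $\Delta^1$, and for $p \geq 2$ and $1 \leq j \leq p-1$ one has
\begin{equation} \label{eqn:tes}
d_0 \tes_p = \iota^1(\tes_{p-1}) \cdot \iota^0(\tes_{p-1})^{-1}, \qquad
d_j \tes_p = \iota^{j+1}(\tes_{p-1}) .
\end{equation}
\end{dfn}

\begin{lem} \label{lem:tes}
Binary tessellations exist. The total exponent of a nondegenerate $p$-simplex in
the word $\tes_p$ is $\pm 1$, according to its orientation.
\end{lem}

\begin{proof}
Suppose $\tes_1, \ldots, \tes_{p-1}$ are chosen. Equations (\ref{eqn:tes}) have
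the same form as the formulas for the faces of a generator $[\tau]$. So the
calculation that gives $d_i d_j [\tau] = d_{j-1} d_i [\tau]$ for $i < j$ shows
that the prescribed faces of $\tes_p$ are compatible. They form a sphere in the
contractible Kan complex of arrows from $\mathsf{v}_0$ to $\mathsf{v}_1$. Let
$\tes_p$ be a filler.

Now map $\Gamma_{p-1}$ to the group of normalized $p$-chains, by
$[\tau] \mapsto \tau$. The operator $\sum_j (-1)^j d_j$ becomes minus the
boundary operator. By induction, the image of $\tes_p$ has the same boundary as
the fundamental chain $\sum \pm \tau'$. The two chains are equal, because
$T_1(\Delta^p)$ has no nonzero $p$-cycles.
\end{proof}

\begin{exa}
Call the vertices of $\Delta^2$ by $0, 1, 2$, and let $a, b, c$ be the midpoints
of the edges $01, 02, 12$. One can take
\[ \tes_2 = [0ab] \cdot [abb] \cdot [bc2] \cdot [bcc]^{-1} \cdot [abc]^{-1}
\cdot [a1c] . \]
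The degenerate simplices play the role of the strings of the kites in \cite{Ye}.
\end{exa}

From now on a binary tessellation is fixed.

\subsection{Composition of Cochains}
Let $(t, b)$ be a pair on $T_{k+1}$. There are homomorphisms
\[ t : \Gamma_{p-1}(T_{k+1}) \to G_{p-1} , \qquad
t_b : \Gamma_{p-1}(T_{k+1}) \to G_{p-2} , \]
given by $t([\tau]) := t(\tau)$ and
$t_b([\tau]) := b(\tau) \cdot t(d_0 [\tau])$. For a nondegenerate $p$-simplex
$\tau$ of $T_k$ let $\pi := \tau(\tes_p)$, and put
\[ t'(\tau) := t(\pi) , \qquad
b'(\tau) := t_b(\pi) \cdot t(d_0 \pi)^{-1} . \]
We write $C(t, b) := (t', b')$.

\begin{lem} \label{lem:C} \mbox{}
\begin{enumerate}
\item $C(t,b)$ is a pair on $T_k$.
\item If $b = \cb(t)$ then $b' = \cb(t')$.
\item Write $\pi = \prod_i [\tau^i]^{\nu_i}$ with $\nu_i = \pm 1$. Then
\[ b'(\tau) = \prod\nolimits_i g_i \cdot b(\tau^i)^{\nu_i} \cdot g_i^{-1} ,
\qquad g_i := t(d_0 \pi_i) , \]
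where $\pi_i$ is an initial subword of $\pi$ that ends at the vertex $\tau^i_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $j \geq 1$ one checks on generators that $d_j \circ t = t \circ d_j$ and
$d_j \circ t_b = t_b \circ d_{j+1}$. The latter also applies to $t \circ d_0$,
which is the case $b = 1$. Now use the second equation in (\ref{eqn:tes}).

(2) Here $t_b = d_0 \circ t$, so $t_b(\pi) = d_0 t'(\tau)$. The first equation
in (\ref{eqn:tes}) gives
$t(d_0 \pi) = t'(d_1 \tau) \cdot t'(d_0 \tau)^{-1}$.

(3) In $t_b(\pi)$ move all factors $t(d_0[\tau^i])^{\nu_i}$ to the right. The
word $\pi_i$ consists of the first $i-1$ letters if $\nu_i = 1$, and of the first
$i$ letters if $\nu_i = -1$.
\end{proof}

\section{Multiplicative Integration} \label{sec:MI}

\subsection{The Sewing Theorem}
A {\em scale} is a sequence $(\delta_k)_{k \geq 0}$ with $\delta_0 = 1$, such
that for some $\theta > (n-1)/n$ one has
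\[ 2^{\theta} \delta_{k+1} \leq \delta_k \leq 2 \delta_{k+1} , \qquad
\sum\nolimits_k \lambda_k^n \delta_k < \infty , \quad \text{where } \
\lambda_k := 2^k \delta_k . \]
Note that $1 \leq \lambda_k \leq \lambda_{k+1}$. The main example is
$\delta_k = 2^{-\kappa k}$ with $n/(n+1) < \kappa \leq 1$.

\begin{lem} \label{lem:scale}
If $w$ satisfies $(\mathrm{D}_n)$, then $w(2^{-k}) \leq c \, \delta_k$ for some
scale.
\end{lem}

\begin{proof}
Take $(n-1)/n < \theta < n/(n+1)$, and let
\[ \delta'_k := \sup\nolimits_{l \geq k} 2^{\theta (l-k)} w(2^{-l})
= \max \bigl( w(2^{-k}), \, 2^{\theta} \delta'_{k+1} \bigr) . \]
Concavity of $w$ gives $\delta'_k \leq 2 \delta'_{k+1}$. Condition
$(\mathrm{D}_n)$ says that the sequence $2^{kn/(n+1)} w(2^{-k})$ is in
$\ell^{n+1}$. The sequence $2^{kn/(n+1)} \delta'_k$ is bounded by its
convolution with a summable geometric sequence, so it is in $\ell^{n+1}$ too.
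Put $\delta_k := \delta'_k / \delta'_0$.
\end{proof}

Fix a scale. For a linear $r$-cochain $x$ on $T_k$ define
\[ \norm{x}_k := \max\nolimits_{\tau} \
\delta_k^{- \dim \tau} \cdot |\bar{x}(\tau)| . \]
By Lemma \ref{lem:DK}, for every simplex $\tau$, degenerate or not, we have
\begin{equation} \label{eqn:size}
|x(\tau)|_{\delta_k} \leq c \, \delta_k^r \cdot \norm{x}_k .
\end{equation}
The norm of a linear pair $\xi = (x, z)$ is the maximum of the two norms. We
write $C \xi := \log C (\exp \xi)$ when all the group elements involved are near
$1$. This is again a linear pair, since $\exp$ commutes with faces and
degeneracies.

For a linear cochain $x$ on $T_{k+1}$, let $Lx$ be the linear cochain on $T_k$
with top components $\ol{Lx}(\tau) := \sum \pm \bar{x}(\tau')$. For a
$p$-simplex this sum has $2^p$ terms, and $p \leq n$. Hence
\begin{equation} \label{eqn:L}
\lambda_k^n \norm{Lx}_k \leq \lambda_{k+1}^n \norm{x}_{k+1} .
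\end{equation}

\begin{lem} \label{lem:key}
Given $A$, there are $c$ and $k_0$ such that for $k \geq k_0$ the map
$R := C - L$ is defined on the ball $\norm{\xi}_{k+1} \leq A$, and there it
satisfies $R(0) = 0$ and
\[ \norm{R \xi - R \xi'}_k \leq c \, \delta_k \cdot \norm{\xi - \xi'}_{k+1} . \]
\end{lem}

\begin{proof}
Write $\delta := \delta_{k+1}$, $\xi = (x,z)$ and
$M := \norm{\xi - \xi'}_{k+1}$. We measure in the norm $|-|_{\delta}$, and use
the notation of Lemma \ref{lem:C}(3). The length of the word $\pi$ is
independent of $k$.

By (\ref{eqn:size}), each $x(\tau^i)$ is $O(\delta)$, and it changes by
$O(\delta M)$ when $\xi$ is replaced by $\xi'$. According to Lemma
\ref{lem:CBH}, the difference $\log t'(\tau) - \sum \nu_i \, x(\tau^i)$ changes
by $O(\delta^2 M)$.

Likewise $\log g_i$ is $O(\delta)$ and changes by $O(\delta M)$, while
$z(\tau^i)$ is $O(\delta^2)$ and changes by $O(\delta^2 M)$. Therefore
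$\Ad(g_i) z(\tau^i) - z(\tau^i)$ changes by $O(\delta^3 M)$. By Lemma
\ref{lem:CBH} so does $\log b'(\tau) - \sum \nu_i \, z(\tau^i)$.

The two differences lie in $\g_{p-1}$ and $\g_{p-2}$, so both top components
change by $O(\delta^{p+1} M)$. Finally, degenerate simplices $\tau^i$ do not
contribute to the top components of the two sums. By Lemma \ref{lem:tes} these
components are $\ol{Lx}(\tau)$ and $\ol{Lz}(\tau)$.
\end{proof}

\begin{thm}[Sewing Theorem] \label{thm:sew}
Let $\xi_k$ be linear pairs on $T_k$, with $\norm{\xi_k}_k$ bounded. Assume that
the numbers
\[ E_k := \lambda_k^n \cdot \norm{C \xi_{k+1} - \xi_k}_k , \]
which are defined for large $k$, have a finite sum. Then:
\begin{enumerate}
\item For every $k$ the limit $(t_k, b_k) := \lim_{l} C^{l-k}(\exp \xi_l)$
exists, and $C(t_{k+1}, b_{k+1}) = (t_k, b_k)$.
\item For large $k$ one has
$\lambda_k^n \norm{\log (t_k, b_k) - \xi_k}_k \leq c \sum_{l \geq k} E_l$.
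\item Any sequence $\xi'_k$ with $\lambda_k^n \norm{\xi'_k - \xi_k}_k \to 0$
gives the same limits.
\end{enumerate}
The convergence is uniform for families with a common bound on
$\norm{\xi_k}_k$ and a common summable bound on $E_k$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:key} with $A := 2 + \sup_k \norm{\xi_k}_k$. By
(\ref{eqn:L}), on the ball of radius $A$ the map $C$ has Lipschitz constant
$1 + c \delta_k$ for the norms $\lambda_k^n \norm{-}_k$. Let
$P := \prod_k (1 + c \delta_k) < \infty$, and increase $k_0$ until
$P \sum_{l \geq k_0} E_l \leq 1$.

Suppose that $\zeta, \zeta'$ are linear pairs on $T_l$ such that
\begin{equation} \label{eqn:hyp}
\norm{C^{l-k} \zeta - \xi_k}_k \leq 1 \ \text{ for } k_0 \leq k \leq l ,
\qquad P \lambda_l^n \norm{\zeta' - \zeta}_l \leq 1 .
\end{equation}
Then for these $k$ we have
\begin{equation} \label{eqn:concl}
\lambda_k^n \norm{C^{l-k} \zeta' - C^{l-k} \zeta}_k \leq
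P \lambda_l^n \norm{\zeta' - \zeta}_l .
\end{equation}
Indeed, multiply the Lipschitz constants, descending from $k = l$. At each step
the bound already obtained keeps both iterates in the ball of radius $A$.

We claim that (\ref{eqn:hyp}) holds for $\zeta := \xi_l$ and
$\zeta' := C \xi_{l+1}$, for all $l \geq k_0$. This is clear for $l = k_0$. If it
holds up to $l$, then
\[ \lambda_k^n \norm{C^{j+1-k} \xi_{j+1} - C^{j-k} \xi_j}_k \leq P E_j
\qquad \text{for } k_0 \leq k \leq j \leq l . \]
Summing over $j$ proves the claim for $l+1$.

The last inequality gives (1) and (2) for $k \geq k_0$, with the asserted
uniformity. For $k < k_0$ apply the continuous map $C^{k_0 - k}$. For (3) use
(\ref{eqn:concl}) with $\zeta := \xi_l$ and $\zeta' := \xi'_l$.
\end{proof}

\subsection{Abelian Integration}
Embed $X$ in some $\R^d$, and choose a retraction of a tubular neighborhood onto
$X$. Given a $w$-continuous map $\sigma$, extend it to $\R^n$ using the nearest
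point projection onto $\Delta^n$, mollify, and retract. This exhibits $\sigma$
as a bounded limit of smooth maps.

\begin{lem} \label{lem:ab}
Suppose $w(2^{-k}) \leq c \, \delta_k$ for a scale $(\delta_k)$. Let
$\mu \in \Omega^p(X)$ with $1 \leq p \leq n$, and let $\tau$ be a $p$-simplex of
$T_k$. The integral $\int_{\tau} \sigma^* \mu$ has a unique extension to
$w$-continuous maps $\sigma : \Delta^n \to X$ that is continuous under bounded
convergence. It is additive under subdivision of $\tau$, and
\[ \Bigl| \int_{\tau} \sigma^* \mu \Bigr| \leq c \, \delta_k^p , \]
uniformly in $k$, in $\tau$, and along boundedly convergent sequences.

The continuous extension also exists for the integral of a closed $(n+1)$-form
on $w$-continuous maps $\Delta^{n+1} \to X$.
\end{lem}

\begin{proof}
Pull $\mu$ back by the retraction, and cut it off away from the image of
$\sigma$, to get a compactly supported form on $\R^d$. Let $\sigma_l$ be the map
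that is affine on the simplices of $T_l$ and agrees with $\sigma$ on vertices.
Its Lipschitz constant is $O(\lambda_l)$, and
$|\sigma_{l+1} - \sigma_l| = O(\delta_l)$. Apply the ordinary Stokes Theorem to
the straight line homotopy. For $l \geq k$ we get
\[ \Bigl| \int_{\tau} \sigma_{l+1}^* \mu - \int_{\tau} \sigma_l^* \mu \Bigr|
\leq c \cdot 2^{-kp} \lambda_l^p \delta_l +
c \cdot 2^{-k(p-1)} \lambda_l^{p-1} \delta_l . \]
The first term comes from $\dd \mu$, and it is at most
$c \, \delta_k^p \cdot \lambda_l^n \delta_l$. The second comes from the boundary
of $\tau$, and it is at most $c \, \delta_k^p \cdot 2^{(p-1-p\theta)(l-k)}$. Both
have sum $O(\delta_k^p)$ over $l \geq k$. Also
$\int_{\tau} \sigma_k^* \mu = O(\delta_k^p)$.

So the limit in $l$ exists, is additive, and obeys the bound. It is a uniform
limit of continuous functions of finitely many values of $\sigma$, hence
continuous. For smooth $\sigma$ it is the usual integral, by the same estimate
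for the homotopy from $\sigma_l$ to $\sigma$.

For a closed form, with $p = n+1$ and $k = 0$, the first term is absent when $l$
is large, and the second is $c \, \lambda_l^n \delta_l$.
\end{proof}

\subsection{Riemann Products}
Let $\sigma$ be as in Theorem \ref{thm:A}. For $\mu \in \Omega(X) \otimes N$ of
degree $r \in \{1,2\}$, let $I_k(\mu)$ be the linear $r$-cochain on $T_k$ whose
top component on a $p$-simplex $\tau$ is
$\epsilon_{p-r} \int_{\tau} \sigma^* \mu_p$.

\begin{dfn} \label{dfn:RP}
The {\em $k$-th Riemann products} $\RP_k(\omega \on \sigma) \in G_{n-1}$ and
$\RP_k(\omega, \eta \on \sigma) \in G_{n-2}$ are the values of the pair
\[ C^k \bigl( \exp I_k(\omega), \, \exp I_k(\eta) \bigr) \]
on the simplex $\Delta^n$ of $T_0$. Their limits as $k \to \infty$ are denoted by
$\MI(\omega \on \sigma)$ and $\MI(\omega, \eta \on \sigma)$.
\end{dfn}

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}}]
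Choose a scale by Lemma \ref{lem:scale}, and put
$\xi_k := (I_k(\omega), I_k(\eta))$. By Lemma \ref{lem:ab} the norms
$\norm{\xi_k}_k$ are bounded, and $L \xi_{k+1} = \xi_k$. Lemma \ref{lem:key}
gives $E_k \leq c \, \lambda_k^n \delta_k$. So Theorem \ref{thm:sew} applies, and
the Riemann products converge, uniformly along boundedly convergent sequences.
Each of them is continuous in $\sigma$ and functorial, which proves (a).

The subdivisions and the operation $C$ commute with restriction to a simplex.
Hence the limit cochains satisfy
\begin{equation} \label{eqn:tk}
t_k(\tau) = \MI(\omega \on \sigma \circ \tau)
\end{equation}
for nondegenerate $\tau$. Property (b) holds because $t_0$ is a cochain. For
$n = 1$ our Riemann products are the classical ones, which gives (c). For a
simplicial vector space $C = L$, which gives (d).
\end{proof}

For smooth $\sigma$ the construction only involves the pullback of $\omega$ to
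$\Delta^n$. We then use the scale $\delta_k = 2^{-k}$, so that $\lambda_k = 1$.
Theorem \ref{thm:sew}(2) becomes
\begin{equation} \label{eqn:first}
\norm{\log t_k - I_k(\omega)}_k = O(\delta_k) .
\end{equation}

\begin{prop}[Gauge Transformations] \label{prop:gauge}
Let $\omega$ be a smooth connection on $\Delta^n$, let $u : \Delta^n \to G_0$ be
smooth, and put $u \cdot \omega := \Ad(u) \omega - \dd u \cdot u^{-1}$. Then
\[ \MI(u \cdot \omega \on \Delta^n) =
u(\mathsf{v}_0) \cdot \MI(\omega \on \Delta^n) \cdot u(\mathsf{v}_1)^{-1} , \]
where $G_0$ is embedded in $G_{n-1}$ by degeneracies.
\end{prop}

\begin{proof}
The cochains $t^u_k(\tau) := u(\tau_0) \cdot t_k(\tau) \cdot u(\tau_1)^{-1}$ are
compatible with $C$, because $\tes_p$ is an arrow from $\mathsf{v}_0$ to
$\mathsf{v}_1$. By Lemma \ref{lem:CBH},
\[ \log t^u_k(\tau) = \Ad(u(\tau_0)) \log t_k(\tau) +
\log \bigl( u(\tau_0) u(\tau_1)^{-1} \bigr) + O(\delta_k^2) \]
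in the norm $|-|_{\delta_k}$. With (\ref{eqn:first}) this gives
$\norm{\log t^u_k - I_k(u \cdot \omega)}_k = O(\delta_k)$. Now use Theorem
\ref{thm:sew}(3).
\end{proof}

\section{Stokes Theorem in Any Dimension} \label{sec:stokes}

\subsection{Some Estimates}
In this subsection $\omega$ is a smooth connection on $\Delta^n$, and
$\delta_k = 2^{-k}$. With $t_k$ as in (\ref{eqn:tk}), for large $k$ we put
\[ x_k := \log t_k , \qquad z_k := \log \cb(t_k) . \]

Let $2 \leq p \leq n$. For a point $y$ and vectors $e_1, \ldots, e_p$ define an
element of $N_{p-2}$ by
\begin{multline*}
Q_y(e_1, \ldots, e_p) := \\
\frac12 \sum_{S, T} \frac{\epsilon_i \, \epsilon_j}{(i+1)! \, (j+1)!} \cdot
\ol{ \bigl[ s_S \, \omega_{i+1}(e_1, e_{S+2}), \
s_T \, \omega_{j+1}(e_2, e_{T+2}) \bigr] } .
\end{multline*}
The sum is over partitions $S \sqcup T = \{1, \ldots, p-2\}$, with $i := |S|$ and
$j := |T|$. The forms are evaluated at $y$, and $e_{S+2}$ is the list of the
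vectors $e_{h+2}$, $h \in S$, in increasing order.

\begin{lem} \label{lem:exp}
The norms $\norm{z_k}_k$ are bounded. For a nondegenerate $p$-simplex $\tau$ of
$T_k$, with edge vectors $e_i := \tau_i - \tau_{i-1}$, one has
\[ \bar{z}_k(\tau) = \partial \bar{x}_k(\tau) +
\sum_{i=0}^p (-1)^i \bar{x}_k(d_i \tau) + Q_{\tau_0}(e_1, \ldots, e_p) +
O(\delta_k^{p+1}) . \]
\end{lem}

\begin{proof}
Write $\delta := \delta_k$, $a := d_0 x_k(\tau)$, $a_0 := x_k(d_0 \tau)$ and
$a_1 := x_k(d_1 \tau)$. These three elements are $O(\delta)$ in the norm
$|-|_{\delta}$. The function $\ell(\tau) := a + a_0 - a_1$ is the coboundary of
$x_k$ in the additive group $\g$, so it is a linear $2$-cochain. Since
$\sum_j (-1)^j \, \ol{d_j x_k(\tau)} = \partial \bar{x}_k(\tau)$, we have
\[ \bar{\ell}(\tau) = \partial \bar{x}_k(\tau) +
\sum\nolimits_{i=0}^p (-1)^i \bar{x}_k(d_i \tau) . \]
This is $O(\delta^p)$, by (\ref{eqn:first}) and the ordinary Stokes Theorem for
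$\omega_{p-1}$. As that holds for every $p$, formula (\ref{eqn:size}) gives
$|\ell(\tau)|_{\delta} = O(\delta^2)$. Now by Lemma \ref{lem:CBH},
\[ \begin{aligned}
z_k(\tau) & = \ell(\tau) +
\tfrac12 \bigl( [a, a_0] - [a, a_1] - [a_0, a_1] \bigr) + O(\delta^3) \\
& = \ell(\tau) + \tfrac12 [a_1 - a_0, a_0] + O(\delta^3)
\end{aligned} \]
in the norm $|-|_{\delta}$. So $\bar{z}_k(\tau) = O(\delta^p)$, and the top
component of the error term is $O(\delta^{p+1})$.

It remains to compute the bracket. Freeze the coefficients of $\omega$ at
$\tau_0$. By (\ref{eqn:first}) and Lemma \ref{lem:DK}, replacing $x_k$ with the
cochain $I_k$ of the frozen form changes $a_0$ and $a_1$ by $O(\delta^2)$. For a
constant form, on a $q$-simplex with edge vectors $f_1, \ldots, f_q$, this
cochain has the value
\[ \sum_{S \subset \{1, \ldots, q-1\}} \frac{\epsilon_{|S|}}{(|S|+1)!} \cdot
s_S \, \omega_{|S|+1}(f_1, f_{S+1}) . \]
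Indeed, by Lemma \ref{lem:DK} and multilinearity, the top components of the
faces of this element are the required integrals.

The edge vectors of $d_1 \tau$ are $e_1 + e_2, e_3, \ldots, e_p$, and those of
$d_0 \tau$ are $e_2, e_3, \ldots, e_p$. So $[a_1 - a_0, a_0]$ becomes a sum over
pairs of subsets $S, T \subset \{1, \ldots, p-2\}$. A term is degenerate unless
$S \cup T$ is the whole set. If it is the whole set and
$S \cap T \neq \emptyset$, the term is $O(\delta^{p+1})$. The top components of
the remaining terms add up to $2 Q_{\tau_0}(e_1, \ldots, e_p)$.
\end{proof}

\begin{lem} \label{lem:alt}
Summing over all permutations $\varpi$ of $\{1, \ldots, p\}$, one has
\[ \sum\nolimits_{\varpi} \sgn(\varpi) \cdot
Q_y(e_{\varpi(1)}, \ldots, e_{\varpi(p)}) =
\epsilon_{p-2} \cdot \tfrac12 [\omega, \omega]_p (e_1, \ldots, e_p) . \]
\end{lem}

\begin{proof}
By bilinearity take $\mu \otimes v$ in place of $\omega_{i+1}$, and
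$\mu' \otimes v'$ in place of $\omega_{j+1}$. The alternating sum of
$\mu(e_1, e_{S+2}) \cdot \mu'(e_2, e_{T+2})$ is
\[ (-1)^i \sgn(S,T) \cdot (i+1)! \, (j+1)! \cdot
(\mu \wedge \mu')(e_1, \ldots, e_p) . \]
The sum over $(S,T)$ is therefore
$\frac12 \epsilon_i \epsilon_j (-1)^i (\mu \wedge \mu') \otimes [v, v']_N$. By the
Koszul rule this is
$\frac12 \epsilon_i \epsilon_j (-1)^{ij} [\mu \otimes v, \mu' \otimes v']$.
Finally $\epsilon_i \epsilon_j (-1)^{ij} = \epsilon_{i+j}$.
\end{proof}

Estimate (\ref{eqn:first}) gives the terms $\bar{x}_k(d_i \tau)$ in Lemma
\ref{lem:exp} only up to $O(\delta_k^p)$, which is the size of
$\bar{z}_k(\tau)$ itself. We remove this error by subdividing further.

\begin{lem} \label{lem:curv}
One has $\norm{z_k - I_k(F)}_k = O(\delta_k)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:C}(2) we have $C(x_{j+1}, z_{j+1}) = (x_j, z_j)$ for large
$j$. These pairs are bounded, so $\norm{z_j - L z_{j+1}}_j = O(\delta_j)$ by
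Lemma \ref{lem:key}. The operator $L$ has norm at most $1$. Hence for a
$p$-simplex $\tau$ of $T_k$ we get
\[ \bar{z}_k(\tau) = \sum \pm \bar{z}_l(\tau') + O(\delta_k^{p+1}) , \]
uniformly in $l \geq k$, the sum being over the $p$-simplices $\tau'$ of $T_l$
inside $\tau$. Insert the formula of Lemma \ref{lem:exp} for each $\tau'$, and
let $l \to \infty$.

The error terms add up to $O(2^{lp} \delta_l^{p+1})$, which tends to $0$. By
(\ref{eqn:first}), the sum of the terms $\pm \partial \bar{x}_l(\tau')$ tends to
$\epsilon_{p-1} \int_{\tau} \partial \omega_p$.

In the sum of the terms $\pm (-1)^i \bar{x}_l(d_i \tau')$, the interior faces
cancel exactly. There remain $O(2^{l(p-1)})$ faces on the boundary of $\tau$. By
(\ref{eqn:first}) their sum tends to
\[ \epsilon_{p-2} \int_{\partial \tau} \omega_{p-1} =
\epsilon_{p-2} \int_{\tau} \dd \omega_{p-1} . \]

For the terms $Q$, identify $\tau$ with $\Delta^p$. All but $O(2^{l(p-1)})$ of
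the simplices $\tau'$ come in groups of $p!$ that fill a small cube. Within a
group they have the same initial vertex, their edge vectors run through all
permutations of the sides of the cube, and the orientation is the sign of the
permutation. By Lemma \ref{lem:alt} we get a Riemann sum for
$\epsilon_{p-2} \int_{\tau} \frac12 [\omega, \omega]_p$.

Since $\epsilon_{p-1} = (-1)^p \epsilon_{p-2}$, formula (\ref{eqn:F}) shows that
the total limit is $\epsilon_{p-2} \int_{\tau} F_p$.
\end{proof}

\subsection{Stokes Theorem}

\begin{proof}[Proof of Theorem \textup{\ref{thm:B}}]
By Theorem \ref{thm:A}(a) both sides are continuous under bounded convergence.
So we may assume that $\sigma$ is smooth, and pull $\omega$ back to $\Delta^n$.
By (\ref{eqn:first}) and Lemma \ref{lem:curv}, Theorem \ref{thm:sew}(3) applies
to $\xi_k := (I_k(\omega), I_k(F))$ and $\xi'_k := (x_k, z_k)$. Thus
$\MI(\omega, F \on \sigma)$ can be computed from the pairs $C^k(t_k, \cb(t_k))$.
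By Lemma \ref{lem:C}(2) all of these equal $(t_0, \cb(t_0))$. And by
(\ref{eqn:tk}), the value of $\cb(t_0)$ on $\Delta^n$ is
$\MI(\omega \on \partial \sigma)$.
\end{proof}

\begin{cor}
The equality $\MI(\omega \on \partial \sigma) = 1$ holds for all smooth
simplices of dimensions $2, \ldots, n$ if and only if $F_2 = \cdots = F_n = 0$.
\end{cor}

\begin{proof}
If these forms vanish, then all Riemann products of $F$ equal $1$. Conversely,
if all $z_k$ vanish, then summing Lemma \ref{lem:curv} over $T_k$ shows that
$F_p$ has integral $0$ on every smooth $p$-simplex.
\end{proof}

\section{Lie $m$-Groups and Crossed Modules} \label{sec:trunc}

\subsection{Abelian Curvature}
Let $G$ be a Lie $m$-group.

\begin{lem} \label{lem:act}
An element $g \in G_{m-1}$ acts on $Z$, by conjugation, in the same way as its
initial vertex $g_0 \in G_0$.
\end{lem}

\begin{proof}
View $g$ and $z \in Z$ as maps from the standard $(m-1)$-simplex to $G$; so $z$
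is $1$ on the boundary. A contraction of the simplex to its initial vertex gives
a homotopy between $g z g^{-1}$ and $g_0 z g_0^{-1}$ that is $1$ on the boundary.
These two elements are equal, because $Z = \pi_{m-1}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:C}}]
(1) Since $N_j = 0$ for $j \geq m$, we have $F = \gamma$. The Bianchi identity
$DF + [\omega, F] = 0$ gives $\partial \gamma = 0$ and
$\dd \gamma + [\omega_1, \gamma] = 0$. The curvature of $\omega_1$ is
$- \partial \omega_2$. It acts trivially on $\z$, because
$[\partial v, z]_N = \partial [v, z]_N = 0$ for $v \in N_1$ and $z \in \z$. In
particular $U \gamma$ is a closed form on the universal cover.

(2) The element of $G_m$ with given faces $d_1, \ldots, d_m$ is Moore's horn
filler. It is a fixed word in faces and degeneracies of the given elements. So
the left side is continuous under bounded convergence, by Theorem \ref{thm:A}(a)
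in dimension $m$. The right side is continuous by the last assertion of Lemma
\ref{lem:ab}. We may therefore assume that $\sigma$ is smooth, and work on
$\Delta^{m+1}$.

By Theorems \ref{thm:B} and \ref{thm:sew}(3), the left side can be computed from
the pairs $C^k(t_k, \exp I_k(F))$. Consider any linear $2$-cochain $z$ on
$T_{k+1}$ that takes values in $\z$ on nondegenerate $(m+1)$-simplices, and
vanishes on all other simplices. The cochain $I_{k+1}(F)$ is of this kind. By
Lemma \ref{lem:C}(3) we have $C(t_{k+1}, \exp z) = (t_k, \exp z')$, with $z'$ of
the same kind.

The initial vertex of $t_{k+1}(\tau)$ is the holonomy along the edge
$\tau_0 \tau_1$. By Lemma \ref{lem:act}, the value of $t_{k+1}$ on an arrow of
$\Gamma_{m-1}$ from $y$ to $y'$ acts on $\z$ as $U(y)^{-1} U(y')$. Now Lemmas
\ref{lem:C}(3) and \ref{lem:tes} give
\[ U(\tau_0) \, z'(\tau) = \sum \pm \, U(\tau'_0) \, z(\tau') . \]
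After $k$ steps, starting from $I_k(F)$, we arrive at
\[ \exp \Bigl( \epsilon_{m-1} \sum \pm \, U(\tau_0) \int_{\tau} \gamma \Bigr) , \]
where the sum is over the $(m+1)$-simplices of $T_k$. This sum tends to
$\int U \gamma$.
\end{proof}

\subsection{Comparison with the Integral on Kites}
A Lie crossed module $(G_0, H, \Psi, \Phi)$ determines a Lie $2$-group $G$ with
\[ G_1 = H \rtimes G_0 , \qquad d_0(h, g) = g , \qquad
d_1(h, g) = \Phi(h) \, g . \]
For an element of $G_2$, the $H$-component of $d_1$ is the product of those of
$d_2$ and $d_0$, in this order. Projection to $\h$ identifies $N_1$ with $\h$,
and $\partial$ with $- \phi$. Also $Z = \opn{Ker}(\Phi)$. For
$\omega := \alpha + \beta$, the form $F_2$ is the left side of (\ref{eqn:fake}),
and $F_3$ is the $3$-curvature.

We denote the integral of \cite{Ye} by $\MI^{\mathrm{Y}}$. The next lemma is the
familiar description of surface holonomy by an ordinary differential equation;
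cf.\ \cite{SW, CDET}. We state it for connection-curvature pairs of a Lie quasi
crossed module \cite[Section 5]{Ye}, with $\Phi$ the multiplicative feedback.

Take a piecewise smooth kite $(\pi, \sigma)$, with path $\pi$. Pull the forms
back to the domain $Y$ of $\sigma$, which is $\Delta^2$ or the unit square. For
$y \in Y$, let $u(y)$ be the holonomy of $\alpha$ along $\pi$, followed by the
segments from $0$ to $(y_1, 0)$ and from there to $y$. Write
$\Psi_{\h}(u) \beta = B \, \dd y_1 \wedge \dd y_2$, where $\Psi_{\h}$ is the
action on $\h$, and put
\[ a := - \Bigl( \int_0^{y_2} B(y_1, s) \, \dd s \Bigr) \dd y_1 , \qquad
F_a := \dd a + \tfrac12 [a,a] . \]

\begin{lem} \label{lem:lift}
One has $u \cdot \alpha = \phi(a)$ and $\Psi_{\h}(u) \beta = F_a$. The element
$\MI^{\mathrm{Y}}(\alpha, \beta \on \pi, \sigma)$ is the holonomy of $a$ around
$\partial Y$. Exchanging the last two vertices of a triangular kite inverts this
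element.
\end{lem}

\begin{proof}
The second equality is clear. The form $u \cdot \alpha$ vanishes along the edge
$y_2 = 0$ and along vertical lines. By the definition of a connection-curvature
pair, its curvature is $\phi(B) \, \dd y_1 \wedge \dd y_2$. Integration in $y_2$
gives the first equality.

Hence for a path $\pi'$ in $Y$ from $0$ to $y$ we have
$\MI(\alpha \on \pi * \pi') = \Phi(\MI(a \on \pi')) \cdot u(y)$. Since
$\Psi \circ \Phi = \Ad_H$, it follows that
\[ \Psi_{\h} \bigl( \MI(\alpha \on \pi * \pi') \bigr) \, \beta(y) =
\Ad \bigl( \MI(a \on \pi') \bigr) \, F_a(y) . \]
The Riemann products of \cite{Ye} are made from these elements alone. So
$(\alpha, \beta)$ has the same integral as the pair $(a, F_a)$ for the crossed
module $(H, H, \Ad, \opn{id})$. (Formally, apply \cite[Proposition 4.6.5]{Ye} to
the connection $(\alpha, a)$ and the two projections of $G_0 \times H$.) By
Schlesinger's Theorem \cite[Theorem 6.2.1]{Ye}, the latter integral is the
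holonomy of $a$ around the boundary. The same calculation, with the same $a$,
applies to the reflected kite, whose boundary is reversed.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:D}}]
The path of a kite or a balloon acts on all integrals through the automorphism
$\Psi(g)$, where $g$ is its holonomy. This depends continuously on the path, by
Theorem \ref{thm:A}. So we may take the path to be constant. Write $g_{ij}$ for
the holonomy along an edge, and $h_{ijk}$ for $\MI^{\mathrm{Y}}$ on a triangle.
We claim that for a smooth triangle $\sigma$ one has
\begin{equation} \label{eqn:compare}
\MI(\alpha + \beta \on \sigma) = (h_{012}, \, g_{02} \, g_{12}^{-1}) .
\end{equation}
The second component is given by Theorem \ref{thm:B}, since $F_2 = 0$. By
Proposition \ref{prop:gauge}, the first component does not change if we pass to
$u \cdot (\alpha + \beta) = \phi(a) + F_a$. By functoriality it can then be
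computed in the crossed module $(H, H, \Ad, \opn{id})$. There it equals
$d_1(\MI) \cdot d_0(\MI)^{-1}$, which is the holonomy of $a$ around the boundary,
by Theorems \ref{thm:A}(b) and \ref{thm:B}. Lemma \ref{lem:lift} now proves
(\ref{eqn:compare}). Thus Theorem \ref{thm:A} provides the continuous extension
of $\MI^{\mathrm{Y}}$.

Next let $\sigma$ be a $w$-continuous tetrahedron. The faces $d_2$ and $d_1$ of
$\MI(\omega \on \sigma)$ are given by (\ref{eqn:compare}), so its face $d_0$ is
$(h_{012}^{-1} h_{013}, \, g_{03} \, g_{13}^{-1})$. Using
$\Psi \circ \Phi = \Ad_H$ and $\Phi(h_{013}) \, g_{03} \, g_{13}^{-1} = g_{01}$,
we get
\[ \begin{aligned}
\MI(\omega \on \partial \sigma) & =
h_{012}^{-1} \cdot h_{013} \cdot \Psi(g_{03} \, g_{13}^{-1})(h_{123}) \cdot
h_{023}^{-1} \\
& = h_{012}^{-1} \cdot \Psi(g_{01})(h_{123}) \cdot h_{013} \cdot h_{023}^{-1} .
\end{aligned} \]
By Theorem \ref{thm:C} this element is $\exp \int_{\sigma} U \gamma$. It is
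central in $H$, so the factors can be permuted cyclically:
\[ \Psi(g_{01})(h_{123}) \cdot h_{013} \cdot h_{032} \cdot h_{021} =
\exp \Bigl( \int_{\sigma} U \gamma \Bigr) . \]
This is the formula of \cite[Theorem 0.5.4]{Ye}, with the four faces in the
order prescribed there.
\end{proof}

\subsection{Rationality}
Lemma \ref{lem:lift} also settles \cite[Conjecture 9.4.1]{Ye}.

\begin{cor}
Let $\mathbb{K}$ be a subfield of $\R$. Take an algebraic unipotent quasi crossed
module with additive feedback, an algebraic connection-curvature pair
$(\alpha, \beta)$, and a piecewise algebraic kite $(\pi, \sigma)$, all defined
over $\mathbb{K}$. Then
$\MI^{\mathrm{Y}}(\alpha, \beta \on \pi, \sigma) \in H(\mathbb{K})$.
\end{cor}

\begin{proof}
In a unipotent group, the holonomy of a polynomial form along a segment is a
finite sum of iterated integrals. So it is a polynomial over $\mathbb{K}$ in the
endpoints. Choose a triangulation of $Y$ over $\mathbb{K}$ on whose triangles the
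forms are polynomial, and cut $Y$ by the vertical lines through its vertices. In
each strip the edges are graphs of affine functions over $\mathbb{K}$. Hence
$u$, $B$ and $a$ are piecewise polynomial over $\mathbb{K}$. So the holonomy of
$a$ around $\partial Y$ lies in $H(\mathbb{K})$.
\end{proof}

\section{Optimality of the Modulus of Continuity} \label{sec:opt}

\subsection{Lacunary Series}
For a H\"older modulus the following example is due to Z\"ust \cite{Zu}.

\begin{lem} \label{lem:lac}
Suppose $w$ does not satisfy $(\mathrm{D}_n)$. There are smooth
$\mathbb{Z}^n$-periodic maps $f^j : \R^n \to \R^{n+1}$, converging boundedly to
$0$ on the unit cube, such that
\[ \int_{[0,1]^n} f^j_0 \, \dd f^j_1 \wedge \cdots \wedge \dd f^j_n
\to \infty . \]
\end{lem}

\begin{proof}
Let $q_k$ be the slope of the chord of $w$ over $[2^{-k-1}, 2^{-k}]$, let
$q_{-1} := 0$, and put $a_k := 2^{-k}(q_k - q_{k-1}) \geq 0$. The function
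\[ s \mapsto \sum\nolimits_{k \geq 0} a_k \cdot \min(1, 2^k s) \]
is the piecewise linear interpolant of $w$ at the points $2^{-l}$, so it is at
most $w$. Evaluate it at these points. We see that the sequence
$2^{ln/(n+1)} w(2^{-l})$ is the convolution of $2^{kn/(n+1)} a_k$ with the
summable sequence $2^{in/(n+1)} \min(1, 2^{-i})$, $i \in \mathbb{Z}$. The first
sequence is not in $\ell^{n+1}$, and hence $\sum_k 2^{nk} a_k^{n+1} = \infty$.

Define
\[ f_0(y) := \sum_{k \leq j} a_k \prod_{i=1}^n \cos(2^{k+1} \pi y_i) , \qquad
f_i(y) := \sum_{k \leq j} a_k \sin(2^{k+1} \pi y_i) . \]
These functions are bounded and $w$-continuous, uniformly in $j$. By
orthogonality their integral is $J_j := \pi^n \sum_{k \leq j} 2^{nk} a_k^{n+1}$,
which tends to $\infty$. For large $j$ put
$f^j := J_j^{-1/(2n+2)} \cdot (f_0, \ldots, f_n)$.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:E}}]
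Let $G$ be the simplicial vector space whose Moore complex is
$\opn{id} : \R \to \R$, in degrees $n-1$ and $n-2$. (For $n = 1$ take
$G := \R$.) Let
$\omega := x_0 \, \dd x_1 \wedge \cdots \wedge \dd x_n$ on $\R^{n+1}$. Then
$\MI(\omega \on \sigma)$, and both sides in Theorem \ref{thm:B}, are equal to
$\pm \int_{\sigma} \omega$. The unit cube is the union of $n!$ isometric copies
of $\Delta^n$. On one of them the integrals of $\omega$ along the maps $f^j$ of
Lemma \ref{lem:lac} are unbounded.

For Theorem \ref{thm:C} take $n := m$, the same form $\omega$, and the Moore
complex $\R$ concentrated in degree $m-1$. Both sides are then
$\pm \int_{\sigma} \dd \omega$. Consider the maps $(y, s) \mapsto s \cdot f^j(y)$
on $[0,1]^m \times [0,1]$. By periodicity and the ordinary Stokes Theorem, the
integral of $\dd \omega$ along them is $\pm \int (f^j)^* \omega$. So it is
unbounded on one of the $(m+1)!$ simplices of this cube.
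\end{proof}

\begin{thebibliography}{CDET}

\bibitem[AFS]{AFS} O. Alvarez, L.A. Ferreira and J. S\'anchez Guill\'en,
A new approach to integrable theories in any dimension,
Nuclear Phys. B {\bf 529} (1998).

\bibitem[AS]{AS} C. Arias Abad and F. Sch\"atz,
The $A_{\infty}$ de Rham theorem and integration of representations up to
homotopy, Int. Math. Res. Not. (2013).

\bibitem[BS]{BS} J. Block and A. Smith,
The higher Riemann--Hilbert correspondence, Adv. Math. {\bf 252} (2014).

\bibitem[Bo]{Bo} N. Bourbaki, ``Lie Groups and Lie Algebras'', Chapters 1--3,
Springer, 1989.

\bibitem[CDET]{CDET} I. Chevyrev, J. Diehl, K. Ebrahimi-Fard and N. Tapia,
A multiplicative surface signature through its Magnus expansion,
arXiv:2406.16856.

\bibitem[DK]{DK} W.G. Dwyer and D.M. Kan,
Homotopy theory and simplicial groupoids, Indag. Math. {\bf 46} (1984).

\bibitem[FP]{FP} J. Faria Martins and R. Picken,
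The fundamental Gray 3-groupoid of a smooth manifold and local 3-dimensional
holonomy based on a 2-crossed module, arXiv:0907.2566.

\bibitem[FPM]{FPM} D. Feyel, A. de La Pradelle and G. Mokobodzki,
A non-commutative sewing lemma, Electron. Commun. Probab. {\bf 13} (2008).

\bibitem[Ge]{Ge} E. Getzler,
Higher holonomy for curved $L_{\infty}$-algebras 1: simplicial methods,
arXiv:2408.11157.

\bibitem[GJ]{GJ} P.G. Goerss and J.F. Jardine, ``Simplicial Homotopy Theory'',
Birkh\"auser, 1999.

\bibitem[HP]{HP} S. Holtrop and J. Pedregal,
Higher holonomy for higher Lie algebroid connections on graded vector bundles,
arXiv:2611.09300.

\bibitem[Ju]{Ju} B. Jur\v{c}o,
From simplicial Lie algebras and hypercrossed complexes to differential graded
Lie algebras via 1-jets, J. Geom. Phys. {\bf 62} (2012).

\bibitem[Ka]{Ka} M. Kapranov, Membranes and higher groupoids, arXiv:1502.06166.

\bibitem[Le]{Le} D. Lee, The surface signature and rough surfaces,
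arXiv:2406.16857.

\bibitem[LO]{LO} D. Lee and H. Oberhauser, Random surfaces and higher algebra,
arXiv:2311.08366.

\bibitem[Qu]{Qu} D. Quillen, Rational homotopy theory,
Ann. of Math. {\bf 90} (1969).

\bibitem[SW]{SW} U. Schreiber and K. Waldorf,
Smooth functors vs.\ differential forms, Homology Homotopy Appl. {\bf 13} (2011).

\bibitem[Ye]{Ye} A. Yekutieli, ``Nonabelian Multiplicative Integration on
Surfaces'', World Scientific, 2016; arXiv:1007.1250.

\bibitem[Zu]{Zu} R. Z\"ust,
Integration of H\"older forms and currents in snowflake spaces,
Calc. Var. Partial Differential Equations {\bf 40} (2011); arXiv:0811.1237.

\end{thebibliography}

\end{document}
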